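# Optimal-order error estimates using conforming reconstructions for Maxwell's equations with the upwind discontinuous Galerkin method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the upwind discontinuous Galerkin method of degree $k\ge0$ for the three-dimensional time-dependent Maxwell equations converges in $L^2$ with order $k+1$. The classical order is $k+\frac12$. The result holds on all shape-regular tetrahedral meshes, in any Lipschitz polyhedron, and for heterogeneous materials. The proof combines extra regularity in time with two reconstructions that commute with the Maxwell operator. For $k\ge1$, piecewise constant materials and mildly graded meshes, we also show that the method is quasi-optimal in a damped energy norm, up to data oscillation and higher-order terms, with a constant independent of the time horizon.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, Lipschitz polyhedron with outward unit normal $n$, and let $J:=[0,+\infty)$. For a source $f=(f_E,f_H)$ and an initial state $u_0$, we look for the electromagnetic field $u=(E,H)$ such that

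$$
\begin{aligned}
&\varepsilon\dot E-\nabla\times H=f_E,\qquad \mu\dot H+\nabla\times E=f_H &&\text{in }J\times\Omega,\\
&n\times E=0&&\text{on }J\times\partial\Omega,\\
&u|_{t=0}=u_0&&\text{in }\Omega.
\end{aligned}\tag{1.1}
$$

The tensors $\varepsilon$ and $\mu$ are bounded, symmetric and uniformly positive definite. We assume neither convexity nor trivial topology. Absorbing boundary conditions are treated at the end of the paper.

The discontinuous Galerkin (dG) method with upwind fluxes on tetrahedra [16] is a standard solver for (1.1). With polynomials of degree $k$ and mesh size $h$, computations typically show an $L^2$-error of order $h^{k+1}$. The energy argument, which goes back to [19], yields only $h^{k+1/2}$; see [3, 17, 18], and [27] for the finite volume case $k=0$. For scalar transport, the loss of half an order does occur on some meshes [22]. Our aim is to decide whether it can occur for Maxwell's equations.

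Order $k+1$ is known for transport on meshes adapted to the flow [6]. It is also known for acoustics on simplices [7, 24], and hence for Maxwell's equations in two dimensions. The acoustic proofs use projections that match the numerical flux on every face. With $m_k:=\frac12(k+1)(k+2)$, this imposes $4m_k$ conditions on $4m_k$ free coefficients per tetrahedron. For Maxwell's equations there are $8m_k$ conditions and only $6m_k$ coefficients. Optimal estimates are available for other dG methods, with mesh-dependent penalties or modified spaces [9, 14].

The work closest to ours is that of Ern and Guermond. They prove spectral correctness of the upwind method from its discrete involutions and a duality argument [11, 12], and they use a Ritz projection to obtain convergence for rough time-dependent solutions [13]. The gain in their duality argument depends on the Sobolev regularity of a dual Maxwell problem. To our knowledge, order $k+1$ on general tetrahedral meshes has remained open.

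We settle this question by an argument that partly resembles the approach that Chaumont-Frelet and Ern [5], following [4], developed for a posteriori estimates on the leapfrog scheme. That approach has two ingredients. The first is a pair of reconstructions, chosen so that the continuous operator applied to one equals the other applied to the discrete operator. The second is to pay for missing stability with regularity in time. After a Laplace transform, low frequencies are handled by duality and high frequencies by the smoothness of the source. We use this splitting for the damped energy-norm bound of Section 5.

Our main step is to build such a pair in space, for the upwind operator. Let $A$ be the Maxwell operator and $A_h$ its discretization. For a discrete field $v$, we construct a conforming field $w$ close to $v$ such that $A^*w$ has the same polynomial moments as $A_h^*v$. This is related to the elliptic reconstruction of [20]. Since $A$ conserves energy, all the numerical dissipation of $v$ is carried by $v-w$. This leads to the following bound on the tangential jumps:

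$$
|v|_{\rm J}\lesssim h^{1/2}\|A_h^*v\|. \tag{1.2}
$$

The energy argument gives only $|v|_{\rm J}^2\lesssim\|v\|\,\|A_h^*v\|$. The factor $h^{1/2}$ in (1.2) is the missing half order.

Our results are as follows. Theorem 4.1 shows that, for every $k\ge0$ and every shape-regular mesh,

$$
\|(u-u_h)(t)\|\lesssim h^{k+1}\Big(|u_0|_{H^{k+1}(\mathcal T_h)}+\int_0^t|\dot u|_{H^{k+1}(\mathcal T_h)}\Big). \tag{1.3}
$$

Compared with the classical estimate, the price is one time derivative. The theorem also covers singular solutions and graded meshes. Corollary 4.2 treats explicit Runge–Kutta schemes, and Theorem 6.2 treats absorbing boundaries. For $k\ge1$, piecewise constant materials and mildly graded meshes, Theorem 5.4 gives

$$
\mathcal E_\rho(u-u_h)\lesssim\min_{v_h}\mathcal E_\rho(u-v_h)+\text{data oscillation}+\text{higher-order terms}. \tag{1.4}
$$

Here $\mathcal E_\rho$ is the energy norm damped at rate $\rho$, and the constant is independent of the time horizon $1/\rho$.

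The analysis needs matching tetrahedral meshes and fluxes that penalize exactly the tangential jumps. It does not cover centered or Rusanov fluxes, and we do not track the dependence of the constants on $k$.

Section 2 fixes the setting. Section 3 introduces the reconstructions and proves (1.2). Sections 4 and 5 prove (1.3) and (1.4). Section 6 contains the local estimates needed for graded meshes and absorbing boundaries.

## 2. Continuous and discrete settings

This section recalls the tools we need on vector potentials, defines the scheme, and introduces our measure of approximability.

### 2.1 Functional setting

We scale $\Omega$ to have unit diameter. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, with a subscript for other sets. We set $M:=\operatorname{diag}(\varepsilon,\mu)$, $\|v\|_M^2:=(Mv,v)$, and

$$
A(E,H):=(-\nabla\times H,\nabla\times E),\qquad V:=H_0(\operatorname{curl};\Omega)\times H(\operatorname{curl};\Omega).
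$$

Then (1.1) reads $M\dot u+Au=f$. The operator $A$ with domain $V$ is skew-adjoint in $L^2(\Omega)^6$. Its kernel $N$ consists of the *static fields*, and its range is $N^\perp$. We also set $W:=H^1_0(\Omega)^3\times H^1(\Omega)^3\subset V$.

The following facts are taken from Costabel and McIntosh [8].

**Lemma 2.1 (Regular potentials).**

(i) *Let $\theta\in[0,\frac12)$. Every $g\in N^\perp\cap H^\theta(\Omega)^6$ can be written $g=Az$ with $z\in W$ and $\|z\|_{H^{1+\theta}}\le C(\Omega,\theta)\|g\|_{H^\theta}$.*

(ii) *Let $U$ be a bounded domain, star-shaped with respect to a ball. For all $y\in L^2(U)^3$,*

$$
\min_{\phi\in H^1(U)}\|y-\nabla\phi\|_U\le C\sup_{z\in H^1_0(U)^3}\frac{(y,\nabla\times z)_U}{\|\nabla z\|_U},
$$

*where $C$ depends only on the ratio of the diameters of $U$ and of the ball.*

In (ii), the optimal field $y-\nabla\phi$ is divergence-free after extension by zero, and the Bogovskiĭ-type operator of [8] provides its potential in $H^1_0(U)^3$.

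### 2.2 Discrete problem

Let $\mathcal T_h$ be a matching mesh of $\Omega$ by closed tetrahedra $K$ of diameter $h_K$, and let $h:=\max_Kh_K$. The union of the cells meeting $K$ is denoted by $\Omega_K$. For $k\ge0$, we set

$$
V_h:=\mathbb P_k(\mathcal T_h)^6,\qquad N_h:=N\cap V_h,
$$

with no continuity imposed in $V_h$. The $L^2$-orthogonal projection onto $V_h$ is $\Pi$. Derivatives of piecewise smooth fields are taken cellwise.

On an interior face $F=K^+\cap K^-$, with a weight $\vartheta_F\in[0,1]$, we set

$$
[\![E]\!]:=n^+\times E^++n^-\times E^-,\qquad [\![H]\!]:=n^+\times H^++n^-\times H^-,
$$

$$
\{E\}:=(1-\vartheta_F)E^++\vartheta_FE^-,\qquad \{H\}:=\vartheta_FH^++(1-\vartheta_F)H^-.
$$

On a boundary face, $[\![E]\!]:=n\times E$, $[\![H]\!]:=0$, $\{E\}:=0$ and $\{H\}:=H$. For piecewise $H^1$ fields $v=(E,H)$ and $y=(E',H')$, we define $a_h:=c_h+s_h$, where

$$
\begin{aligned}
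c_h(v,y)&:=\sum_K(Av,y)_K+\sum_F\Big(([\![H]\!],\{E'\})_F-([\![E]\!],\{H'\})_F\Big),\\
s_h(v,y)&:=\sum_F\Big(\alpha_F([\![E]\!],[\![E']\!])_F+\beta_F([\![H]\!],[\![H']\!])_F\Big).
\end{aligned}
$$

The numbers $\alpha_F,\beta_F$ lie in a fixed compact subset of $(0,+\infty)$. For cellwise constant isotropic materials with impedance $Z=\sqrt{\mu/\varepsilon}$, the upwind flux is the choice

$$
\vartheta_F=\frac{Z^+}{Z^++Z^-},\qquad\alpha_F=\frac1{Z^++Z^-},\qquad\beta_F=\frac{Z^+Z^-}{Z^++Z^-},
$$

with $\alpha_F=1/Z$ on the boundary. The dG solution $u_h:J\to V_h$ is defined by

$$
(M\dot u_h,y)+a_h(u_h,y)=(f,y)\quad\forall y\in V_h,\qquad u_h(0)=\Pi u_0. \tag{2.1}
$$

The operators $A_h$ and $A_h^*$ on $V_h$ are given by $(A_hv,y)=a_h(v,y)=(v,A_h^*y)$. We measure jumps by

$$
j_K(v)^2:=\sum_{F\subset\partial K}\big(\|[\![E]\!]\|_F^2+\|[\![H]\!]\|_F^2\big),\qquad |v|_{\rm J}^2:=\sum_Kj_K(v)^2.
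$$

The constant hidden in $\lesssim$ depends only on $\Omega$, $k$, the shape-regularity of the mesh, and the bounds on $\varepsilon,\mu,\alpha_F,\beta_F$. We write $\simeq$ for a two-sided bound.

**Lemma 2.2 (Basic properties).** *Let $y,z,\eta$ be piecewise $H^1$, with $z\in V$ and $\Pi\eta=0$, and let $v\in V_h$. Then*

$$
a_h(y,y)=s_h(y,y)\simeq|y|_{\rm J}^2,\qquad a_h(z,y)=(Az,y)=-a_h(y,z), \tag{2.2}
$$

$$
|a_h(\eta,v)|+|a_h(v,\eta)|\lesssim\sum_Kh_K^{1/2}j_K(v)\|\nabla\eta\|_K. \tag{2.3}
$$

*Moreover, $\ker A_h=\ker A_h^*=N_h$.*

*Proof.* Cellwise integration by parts shows that $c_h$ is skew-symmetric. Since the jumps of $z$ vanish, (2.2) follows.

The volume term in $c_h(v,\eta)=-c_h(\eta,v)$ is zero because $\Pi\eta=0$. Since $\eta$ has zero mean on $K$, we have $\|\eta\|_{\partial K}\lesssim h_K^{1/2}\|\nabla\eta\|_K$. This gives (2.3).

If $A_hv=0$ or $A_h^*v=0$, then $|v|_{\rm J}=0$, so $v\in V$. On $V\cap V_h$, we have $A_h=A=-A_h^*$. This identifies the kernels. ∎

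We also use the averaging operator onto Nédélec elements of the first kind [10]. For every $v\in V_h$, it provides $v_{\rm c}\in V\cap\mathbb P_{k+1}(\mathcal T_h)^6$ with

$$
Av_{\rm c}\in V_h,\qquad\|v-v_{\rm c}\|_K\lesssim h_K^{1/2}\sum_{K'\subset\Omega_K}j_{K'}(v). \tag{2.4}
$$

### 2.3 Approximation measure

A *size function* is a $\lambda_0$-Lipschitz function $\mathfrak h:\overline\Omega\to(0,h]$ such that $\mathfrak h\ge h_K$ on each cell $K$. The number $\lambda_0\in(0,1)$ is fixed in Section 6 and has the same dependencies as our generic constants. We set $\mathfrak h_K:=\max_K\mathfrak h$. These values are comparable on neighboring cells. The constant $\mathfrak h\equiv h$ is a size function on every mesh.

We fix a size function and define, for $u\in V$,

$$
e_K(u):=\|u-\Pi u\|_K+h_K\|Au-\Pi Au\|_K,\qquad \mathsf e(u)^2:=\sum_K\frac{\mathfrak h_K}{h_K}e_K(u)^2.
$$

The seminorm $\mathsf e$ requires no regularity beyond $u\in V$. If $u$ is piecewise $H^{k+1}$, then

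$$
\mathsf e(u)^2\lesssim\sum_K\mathfrak h_Kh_K^{2k+1}|u|_{H^{k+1}(K)}^2\le h^{2k+2}|u|^2_{H^{k+1}(\mathcal T_h)}. \tag{2.5}
$$

A family of meshes is *mildly graded* if one can choose $\mathfrak h_K\le\Lambda h_K$ with a fixed $\Lambda$.

**Remark 2.3 (Graded meshes).** Quasi-uniform meshes are mildly graded. So are meshes refined algebraically towards a set $S$ of edges and corners, for which $h_K\simeq h\,r_K^{1-a}$ with $r_K:=\operatorname{dist}(K,S)+h^{1/a}$ and $a\in(0,1]$. Indeed, take

$$
\mathfrak h(x):=\max_{K'}\big(h_{K'}-\lambda_0\operatorname{dist}(x,K')\big).
$$

For $x\in K$ and $d:=\operatorname{dist}(x,K')$, we have

$$
h_{K'}\le Ch\,r_K^{1-a}(1+d/r_K)^{1-a}\le\Lambda h_K+\lambda_0d,
$$

because $1-a<1$ and $h\,r_K^{-a}\le1$.

## 3. Conforming reconstructions for the upwind scheme

In this section, we construct the two reconstructions, deduce the bound on the jumps, and apply it to a Ritz projection.

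### 3.1 Definitions and key properties

Discrete static fields approximate static fields as well as discontinuous polynomials do. For gradients, this is due to Veeser [26]. We give a proof that also covers nontrivial topology.

**Lemma 3.1 (Static fields).** *For every $\kappa\in N$, there is $\kappa_h\in N_h$ such that*

$$
\|y-\kappa_h\|_K\lesssim\|y-\kappa\|_{\Omega_K}\qquad\forall y\in V_h,\ \forall K\in\mathcal T_h. \tag{3.1}
$$

*Proof.* We treat the electric and magnetic components separately and call either one $\kappa$. Set $\sigma_K:=\|\kappa-\Pi\kappa\|_K$.

(1) Cellwise approximation. On $K$, write $\kappa=\nabla\phi$. Let $p_K\in\mathbb P_{k+1}$ be the averaged Taylor polynomial of $\phi$ [2, Chapter 4], shifted to have the same mean as $\phi$ on $K$. Then $\nabla p_K$ is the averaged Taylor polynomial of degree $k$ of $\kappa$, and this operation is an $L^2(K)$-stable projection. Hence $d_K:=\phi-p_K$ satisfies

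$$
\|\nabla d_K\|_K+h_K^{-1/2}\|d_K\|_{\partial K}\lesssim\sigma_K. \tag{3.2}
$$

The function $d_K$ does not depend on the additive constant in $\phi$.

(2) Gluing. Let $x$ be a Lagrange node of degree $k+1$. Since $\Omega$ is Lipschitz, the cells containing $x$ are connected through faces containing $x$, and the interior of their union is simply connected. We can therefore use a single potential $\phi$ on these cells. With this choice, let $m_x$ be the average of the values $p_K(x)$.

For the electric component and $x\in\partial\Omega$, we proceed differently. We normalize $\phi$ to vanish on the boundary faces containing $x$, which is possible since $n\times\kappa=0$, and we set $m_x:=0$.

Define $q_K\in\mathbb P_{k+1}$ by the nodal values $q_K(x):=m_x-p_K(x)$. On an interior face $K\cap K'$, the function $d_K-d_{K'}=p_{K'}-p_K$ is a polynomial that agrees with $q_K-q_{K'}$ at the nodes. So the piecewise function $d-q$ belongs to $H^1(\Omega)$. For the electric component, the same argument on the boundary faces gives $d-q\in H_0^1(\Omega)$. Thus

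$$
\kappa_h:=\kappa-\nabla(d-q)
$$

is static, and it equals $\nabla(p_K+q_K)\in\mathbb P_k^3$ on $K$.

(3) Estimate. We bound $q_K(x)$ by the jumps of $d$ along a chain of faces containing $x$. An inverse inequality on these faces and (3.2) give

$$
|q_K(x)|\lesssim h_K^{-1/2}\sum_{K'\subset\Omega_K}\sigma_{K'}.
$$

Since $\|\nabla q_K\|_K\lesssim h_K^{1/2}\max_x|q_K(x)|$, we obtain $\|\kappa-\kappa_h\|_K\lesssim\sum_{K'\subset\Omega_K}\sigma_{K'}$. The claim follows from $\sigma_{K'}\le\|y-\kappa\|_{K'}$ and the triangle inequality. ∎

For nonzero $v\in V_h$, let $h_v\le h$ be the largest diameter of a cell on which $v$ does not vanish identically.

**Lemma 3.2 (Commuting reconstructions).** *Let $v\in V_h$ and $g_h:=A_h^*v$. There are $w\in V$ and $g\in N^\perp$ such that*

$$
A^*w=g,\qquad\Pi g=g_h, \tag{3.3}
$$

$$
\|g\|\lesssim\|g_h\|,\qquad\|v-w\|\lesssim h_v^{1/2}|v|_{\rm J}+h_v\|g_h\|. \tag{3.4}
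$$

*Proof.* (1) Reconstruction of $g_h$. Let $S$ be the union of the patches $\Omega_K$ over the cells where $g_h\not\equiv0$. By Lemma 2.2, $g_h\perp N_h$. For all $y\in V_h$ and $\kappa\in N$, Lemma 3.1 therefore gives

$$
|(g_h,y)|=|(g_h,y-\kappa_h)|\lesssim\|g_h\|\,\|y-\kappa\|_S.
$$

Thus $(y-\kappa)|_S\mapsto(g_h,y)$ is a well-defined bounded linear form on a subspace of $L^2(S)^6$. The Riesz theorem yields $g$, vanishing outside $S$, such that $\|g\|\lesssim\|g_h\|$ and $(g,y-\kappa)=(g_h,y)$. Taking $y=0$ gives $g\in N^\perp$. Taking $\kappa=0$ gives $\Pi g=g_h$.

(2) Reconstruction of $v$. Since $g\in N^\perp$, there is a unique $w\in V$ with $A^*w=g$ and $v-w\in N^\perp$. By Lemma 2.1(i), $v-w=Az$ with $z\in W$ and $\|\nabla z\|\lesssim\|v-w\|$. Using (2.2) and $a_h(\Pi z,v)=(g_h,\Pi z)=(g,\Pi z)$, we find

$$
\|v-w\|^2=(v,Az)-(g,z)=a_h(z-\Pi z,v)-(g,z-\Pi z).
$$

Every cell on which $j_K(v)$ or $g$ is nonzero lies within two layers of the support of $v$, so it satisfies $h_K\lesssim h_v$. By (2.3) and the Poincaré inequality on each cell,

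$$
\|v-w\|^2\lesssim\big(h_v^{1/2}|v|_{\rm J}+h_v\|g\|\big)\|\nabla z\|.
$$

This proves (3.4). ∎

The potential $z$ need not be divergence-free. This is why no convexity of $\Omega$ is required.

### 3.2 Bound on the jumps

**Theorem 3.3 (Bound on the jumps).** *For all $v\in V_h$, with $w$ as in Lemma 3.2,*

$$
|v|_{\rm J}\lesssim h_v^{1/2}\|A_h^*v\|,\qquad\|v-w\|\lesssim h_v\|A_h^*v\|. \tag{3.5}
$$

*Moreover, for every size function,*

$$
\sum_K\mathfrak h_K^{-1}j_K(v)^2\lesssim\|A_h^*v\|^2. \tag{3.6}
$$

*Proof.* Since $A$ is skew-adjoint, $(g,w)=(A^*w,w)=0$. Hence (2.2), (3.3) and (3.4) give

$$
|v|_{\rm J}^2\simeq(g_h,v)=(g,v)=(g,v-w)\lesssim\|g_h\|\big(h_v^{1/2}|v|_{\rm J}+h_v\|g_h\|\big).
$$

Young's inequality yields the first bound in (3.5), and (3.4) then yields the second.

This also proves (3.6) for $\mathfrak h\equiv h$, which is all that (1.3) requires. General size functions are treated in Section 6.2. ∎

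### 3.3 Approximation properties of the Ritz projection

For $u\in V$, we define $\pi_hu\in V_h$ by

$$
a_h(\pi_hu,y)=(Au,y)\quad\forall y\in V_h,\qquad(M(u-\pi_hu),\kappa_h)=0\quad\forall\kappa_h\in N_h. \tag{3.7}
$$

Since $Au\perp N_h$, Lemma 2.2 shows that the first equation is solvable and determines $\pi_hu$ up to an element of $N_h$. The second equation selects the solution closest to $u$ in $\|\cdot\|_M$.

The next proof avoids traces of $u$ by using bubble functions, as in [15].

**Lemma 3.4 (Projection error).** *For all $u\in V$,*

$$
\|u-\pi_hu\|^2+\sum_Kh_Kj_K(\pi_hu)^2\lesssim\mathsf e(u)^2. \tag{3.8}
$$

*Proof.* (1) Residuals of $\Pi u$. We claim that

$$
h_K\|A(u-\Pi u)\|_K+h_K^{1/2}j_K(\Pi u)\lesssim\sum_{K'\subset\Omega_K}e_{K'}(u). \tag{3.9}
$$

Let $b_K$ be the cell bubble and $p:=\Pi Au-A\Pi u$ on $K$. Then

$$
\|p\|_K^2\lesssim(p,b_Kp)_K=(\Pi Au-Au,b_Kp)_K-(u-\Pi u,A(b_Kp))_K\lesssim h_K^{-1}e_K(u)\|p\|_K.
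$$

This bounds the first term in (3.9) by $Ce_K(u)$.

For a face $F\subset\partial K$, let $y$ be the face bubble times the standard extension of $[\![\Pi E]\!]$ to the adjacent cells. It satisfies $\|y\|+h_K\|\nabla y\|\lesssim h_K^{1/2}\|[\![\Pi E]\!]\|_F$. Since $E\in H_0(\operatorname{curl};\Omega)$,

$$
\|[\![\Pi E]\!]\|_F^2\lesssim([\![\Pi E]\!],y)_F=\sum_{K'\supset F}\Big((\nabla\times(\Pi E-E),y)_{K'}-(\Pi E-E,\nabla\times y)_{K'}\Big).
$$

The same identity holds for $H$ on interior faces. The Cauchy–Schwarz inequality completes the proof of (3.9).

(2) Consistency. For piecewise polynomial $y$, set $\ell(y):=(Au,y)-a_h(\Pi u,y)$. Let $v\in V_h$, with $v_{\rm c}$ as in (2.4). By (2.2), $\ell(v_{\rm c})=(\Pi u-u,Av_{\rm c})=0$. The definition of $a_h$ and a discrete trace inequality then give

$$
|\ell(v)|=|\ell(v-v_{\rm c})|\lesssim\sum_K\big(\|A(u-\Pi u)\|_K+h_K^{-1/2}j_K(\Pi u)\big)\|v-v_{\rm c}\|_K.
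$$

Using (3.9), (2.4) and (3.6), we obtain

$$
|\ell(v)|\lesssim\mathsf e(u)\Big(\sum_K\mathfrak h_K^{-1}j_K(v)^2\Big)^{1/2}\lesssim\mathsf e(u)\|A_h^*v\|.
$$

(3) Duality. Let $\Pi u+\xi$ be the solution of the first equation in (3.7) with $\xi\perp N_h$. By Lemma 2.2, $\xi=A_h^*v$ for some $v\in V_h$. Therefore

$$
\|\xi\|^2=a_h(\xi,v)=\ell(v)\lesssim\mathsf e(u)\|\xi\|.
$$

It follows that $\|u-\pi_hu\|_M\le\|u-\Pi u-\xi\|_M\lesssim\mathsf e(u)$. The bound on the jumps follows from (3.9) and a discrete trace inequality applied to $\pi_hu-\Pi u$. ∎

## 4. Optimal-order error bound

**Theorem 4.1 (Optimal order).** *Let $k\ge0$, let $u\in W^{1,1}(0,T;V)$ solve (1.1), and let $u_h$ solve (2.1). For all $t\in[0,T]$,*

$$
\|(u-u_h)(t)\|_M\lesssim\mathsf e(u_0)+\int_0^t\mathsf e(\dot u(t'))\,dt'. \tag{4.1}
$$

*In particular, (1.3) holds on every shape-regular mesh.*

*Proof.* Set $\eta:=u-\pi_hu$ and $\xi:=u_h-\pi_hu$. Equations (1.1), (2.1) and (3.7) give

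$$
(M\dot\xi,y)+a_h(\xi,y)=(M\dot\eta,y)\qquad\forall y\in V_h. \tag{4.2}
$$

Taking $y=\xi$ yields $\|\xi(t)\|_M\le\|\xi(0)\|_M+\int_0^t\|\dot\eta\|_M$. We also have $\|\eta(t)\|_M\le\|\eta(0)\|_M+\int_0^t\|\dot\eta\|_M$. By Lemma 3.4,

$$
\|\xi(0)\|_M+\|\eta(0)\|_M\lesssim\mathsf e(u_0),\qquad\|\dot\eta\|_M\lesssim\mathsf e(\dot u).
$$

This proves (4.1), and (1.3) follows from (2.5). ∎

The estimate carries over to explicit time stepping. We state this for $f=0$. Define $G_h$ on $V_h$ by $(MG_hv,y)=-a_h(v,y)$. For $p\in\{3,4\}$, every explicit $p$-stage Runge–Kutta scheme of order $p$ with time step $\tau$ reads

$$
\mathsf U^{n+1}=\mathsf S\,\mathsf U^n,\qquad\mathsf S:=\sum_{j=0}^p\frac{(\tau G_h)^j}{j!},\qquad\mathsf U^0=\Pi u_0.
$$

The operator $G_h$ is dissipative for $\|\cdot\|_M$. Hence there are absolute constants $c_0,C>0$ such that $\|\mathsf S^n\|_M\le C$ for all $n$ whenever $\tau\|G_h\|_M\le c_0$; see [25] for $p=3$ and [23] for $p=4$. This is the usual CFL condition, since $\|G_h\|_M\lesssim1/\min_Kh_K$.

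**Corollary 4.2 (Runge–Kutta schemes).** *Assume that $f=0$, $u\in C^{p+1}([0,T];V)$ and $\tau\|G_h\|_M\le c_0$. For $t^n:=n\tau\le T$,*

$$
\|u(t^n)-\mathsf U^n\|_M\lesssim\mathsf e(u_0)+t^n\max_{[0,t^n]}\Big\{\sum_{i=1}^{p+1}\tau^{i-1}\mathsf e(u^{(i)})+\tau^p\|u^{(p+1)}\|\Big\}.
$$

*For piecewise smooth solutions, the error is thus $O(h^{k+1}+\tau^p)$.*

*Proof.* Set $\zeta_i:=\pi_hu^{(i)}-G_h\pi_hu^{(i-1)}$. By (3.7), $(M\zeta_i,y)=(M(\pi_hu^{(i)}-u^{(i)}),y)$ for all $y\in V_h$, so $\|\zeta_i\|_M\lesssim\mathsf e(u^{(i)})$. By induction,

$$
G_h^j\pi_hu=\pi_hu^{(j)}-\sum_{i=1}^jG_h^{j-i}\zeta_i.
$$

Taylor's formula, the CFL condition and Lemma 3.4 show that, for $m<n$, the local error $\|\pi_hu(t^{m+1})-\mathsf S\pi_hu(t^m)\|_M$ is at most $C\tau$ times the maximum in the statement. We sum these errors using the bound on the powers of $\mathsf S$, and we estimate $u-\pi_hu$ and the initial error as in Theorem 4.1. ∎

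## 5. Asymptotic quasi-optimality in the damped energy norm

The bound (4.1) involves $\dot u$ and grows with $t$. We now use the frequency splitting of [4, 5] to remove both features from the leading term.

In this section, $k\ge1$, $u_0=0$, and $M$ is constant on each cell. The source vanishes near $t=0$, and its time derivatives up to some order $r\ge1$ are continuous and bounded in $L^2(\Omega)^6$. We assume that, for some $\theta\in(0,\frac12)$,

$$
\|w\|_{H^\theta}+\|Mw\|_{H^\theta}\le C_{\rm reg}\|Aw\|\qquad\text{for all }w\in V\text{ with }Mw\in N^\perp. \tag{5.1}
$$

This holds when $M$ is piecewise constant on a fixed partition of $\Omega$ into Lipschitz polyhedra [1]. Generic constants may now depend on $\theta$ and $C_{\rm reg}$.

For $\rho>0$, we set

$$
\mathcal E_\rho(v)^2:=\int_0^{+\infty}\|v(t)\|_M^2e^{-2\rho t}dt=\frac1{2\pi}\int_{\mathbb R}\|\hat v(\rho+\mathrm i\nu)\|_M^2\,d\nu, \tag{5.2}
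$$

where $\hat v$ is the Laplace transform. We define $\mathsf e_\rho(v)$ in the same way from $\mathsf e$. All forms are extended sesquilinearly, and $s:=\rho+\mathrm i\nu$. The form $b_s(v,y):=s(Mv,y)+a_h(v,y)$ satisfies

$$
\operatorname{Re}b_s(v,v)\ge\rho\|v\|_M^2\qquad\forall v\in V_h. \tag{5.3}
$$

**Lemma 5.1 (Weak bound on the projection error).** *For all $u\in V$ and $v\in V_h$,*

$$
|(M(u-\pi_hu),v)|\lesssim h^\theta\,\mathsf e(u)\|A_h^*v\|.
$$

*Proof.* It suffices to consider real fields. Set $\eta:=u-\pi_hu$ and $g_h:=A_h^*v$.

(1) Decomposition of $v$. Split the reconstruction of Lemma 3.2 as $w=w_0+\kappa$, with $\kappa\in N$ and $Mw_0\in N^\perp$. By (5.1) and (3.4), both $w_0$ and $Mw_0$ are bounded in $H^\theta$ by $C\|g_h\|$. We apply Lemma 3.1 with $y=v-\Pi w_0$ and then use (3.5). This gives

$$
\|v-\kappa_h-w_0\|\lesssim\|v-w\|+\|w_0-\Pi w_0\|\lesssim h^\theta\|g_h\|.
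$$

Since $(M\eta,\kappa_h)=0$ and $\|\eta\|\lesssim\mathsf e(u)$, it remains to bound $(\eta,Mw_0)$.

(2) Duality. By Lemma 2.1(i), $Mw_0=Az$ with $z\in W$ and $\|z\|_{H^{1+\theta}}\lesssim\|g_h\|$. Using (2.2) and (3.7),

$$
(\eta,Az)=a_h(\pi_hu,z)-(Au,z)=a_h(\pi_hu,z-\Pi z)-(Au-\Pi Au,z-\Pi z).
$$

By (2.3) and (3.8), this is bounded by $C\,\mathsf e(u)\|\nabla(z-\Pi z)\|$. Since $k\ge1$, we have $\|\nabla(z-\Pi z)\|\lesssim h^\theta\|g_h\|$. ∎

**Lemma 5.2 (Low-frequency bound).** *For all $s$ with $\operatorname{Re}s=\rho$,*

$$
\|\hat u(s)-\hat u_h(s)\|_M\le\|\hat u(s)-\pi_h\hat u(s)\|_M+C\frac{|s|^2}{\rho}h^\theta\,\mathsf e(\hat u(s)).
$$

*Proof.* Transforming (4.2) gives $b_s(\hat\xi,y)=s(M\hat\eta,y)$ for all $y\in V_h$. Let $v\in V_h$ solve $b_s(y,v)=(My,\hat\xi)$ for all $y\in V_h$. By (5.3), $\|v\|_M\le\rho^{-1}\|\hat\xi\|_M$. The equation for $v$ and $|s|\ge\rho$ then imply $\|A_h^*v\|\lesssim|s|\rho^{-1}\|\hat\xi\|_M$. Lemma 5.1 yields

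$$
\|\hat\xi\|_M^2=b_s(\hat\xi,v)=s(M\hat\eta,v)\lesssim\frac{|s|^2}\rho h^\theta\,\mathsf e(\hat u)\|\hat\xi\|_M.
$$

We conclude using $\hat u-\hat u_h=\hat\eta-\hat\xi$. ∎

**Lemma 5.3 (High-frequency bound).** *For all $s$ with $\operatorname{Re}s=\rho$,*

$$
\|\hat u(s)-\hat u_h(s)\|_M\lesssim\frac1{\rho|s|^r}\big\|\widehat{f^{(r)}}(s)\big\|_M.
$$

*Proof.* By (5.3), $\rho\|\hat u_h\|_M\lesssim\|\hat f\|_M$. The same bound holds for $\hat u$ because $A$ is skew-adjoint. Finally, $\hat f=s^{-r}\widehat{f^{(r)}}$. ∎

**Theorem 5.4 (Asymptotic quasi-optimality).** *For all $\rho>0$ and every cutoff frequency $\omega>0$,*

$$
\mathcal E_\rho(u-u_h)\le\mathcal E_\rho(u-\pi_hu)+C\frac{\omega^2}\rho h^\theta\,\mathsf e_\rho(u)+\frac C{\rho\,\omega^r}\mathcal E_\rho(f^{(r)}). \tag{5.4}
$$

*If the meshes are mildly graded and $\rho\le1$, then*

$$
\mathcal E_\rho(u-u_h)\lesssim\Lambda^{1/2}\Big(\mathcal E_\rho(u-\Pi u)+h\,\mathcal E_\rho(f-\Pi f)\Big)+\frac{h^{r\theta/2}}{\rho^{1+r/2}}\mathcal E_\rho(f^{(r)}). \tag{5.5}
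$$

*The constants are independent of $\rho$, $\omega$ and $r$.*

*Proof.* In (5.2), we use Lemma 5.2 where $|s|\le\omega$ and Lemma 5.3 elsewhere. Minkowski's inequality gives (5.4).

For (5.5), we take $\omega^2:=\rho h^{-\theta}$, so that $\omega h\le1$. Let $|s|\le\omega$. Lemmas 5.2 and 3.4 give $\|\hat u-\hat u_h\|_M\lesssim\mathsf e(\hat u)$. Since $A\hat u=\hat f-sM\hat u$ and $M$ commutes with $\Pi$,

$$
\mathsf e(\hat u)\lesssim\Lambda^{1/2}\big((1+|s|h)\|\hat u-\Pi\hat u\|+h\|\hat f-\Pi\hat f\|\big).
$$

We integrate this bound over $|s|\le\omega$ and again use Lemma 5.3 for $|s|>\omega$. ∎

**Remark 5.5 (Higher-order terms).** The quantity $\mathcal E_\rho(u-\Pi u)$ is the best-approximation error among all $V_h$-valued functions, so (5.5) has the form (1.4). If $f$ is smooth in time, the last term decays faster than any power of $h$ for fixed $\rho$, however singular $u$ is in space.

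## 6. Local estimates on the jumps

We finally localize (3.5), in the spirit of the interior estimates of [21]. This completes the proof of (3.6) and allows us to treat absorbing boundaries.

### 6.1 Estimate on a ball

**Lemma 6.1 (Local bound on the jumps).** *There are $C_0\ge14$ and $R_0>0$, depending only on $\Omega$, with the following property. Let $x\in\overline\Omega$, $R\le R_0$, $B:=B(x,R)$ and $B^*:=B(x,C_0R)$. Assume that all cells meeting $B^*$ have diameter at most $\bar h\le R$. Then, for all $v\in V_h$,*

$$
\sum_{K\cap B\ne\emptyset}j_K(v)^2\lesssim\sum_{K\cap B^*\ne\emptyset}\Big(\bar h\|A_h^*v\|_K^2+\frac{\bar h^2}{R^2}j_K(v)^2\Big). \tag{6.1}
$$

*Proof.* Write $v=(E,H)$, $g_h:=A_h^*v$, and

$$
\Theta^2:=\sum_{K\cap B^*\ne\emptyset}\big(R^2\|g_h\|_K^2+\bar h\,j_K(v)^2\big).
$$

Let $z\in H^1_0(B^*)^6$, extended by zero, satisfy $z|_\Omega\in W$. By (2.2), (2.3) and the Friedrichs inequality in $B^*$,

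$$
|(v,Az)|=|(g_h,z)+a_h(z-\Pi z,v)|\lesssim\Theta\|\nabla z\|_{B^*}. \tag{6.2}
$$

(1) Removal of a static field. Set $R':=7R$. We claim that there is $\kappa\in N$ with

$$
\|v-\kappa\|_{B(x,R')\cap\Omega}\lesssim\Theta. \tag{6.3}
$$

If $B(x,2R')\subset\Omega$, we apply Lemma 2.1(ii) and (6.2) to $E$ and $H$ on this ball. We multiply the two scalar potentials by a cutoff function that is supported in the ball and equals one on $B(x,R')$. Their gradients define $\kappa$.

Otherwise, pick $x_0\in\partial\Omega\cap B(x,2R')$. For $R_0$ small, there are coordinates centered at $x_0$ in which $\Omega$ is locally $\{y_3>\Phi(y')\}$, with $\Phi$ Lipschitz. Define

$$
U:=\{|y'|<4R',\ \Phi(y')<y_3<cR'\},\qquad Q:=\{|y'|<4R',\ |y_3-\Phi(y')|<cR'\}.
$$

For $c$ large in terms of the Lipschitz constant, $U$ is star-shaped with respect to a ball of radius $R'$. Moreover, $U$ contains $B(x_0,4R')\cap\Omega$, and $Q$ contains $B(x_0,4R')$. We choose $C_0$ so that $U\cup Q\subset B^*$.

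Lemma 2.1(ii) on $U$ and (6.2) give $\psi$ with $\|H-\nabla\psi\|_U\lesssim\Theta$. Applied on $B^*$ to the extension of $E$ by zero, they give $\phi$ with $\|E-\nabla\phi\|_{B^*}\lesssim\Theta$. In particular, $\|\nabla\phi\|_{Q\setminus\Omega}\lesssim\Theta$. On $Q\cap\Omega$, set

$$
\phi_0(y):=\phi(y)-\phi(y',2\Phi(y')-y_3).
$$

This function vanishes on $Q\cap\partial\Omega$ and satisfies $\|E-\nabla\phi_0\|_{Q\cap\Omega}\lesssim\Theta$. We multiply $\phi_0$ and $\psi$ by a cutoff function that is supported in $B(x_0,4R')$ and equals one on $B(x_0,3R')$. Their gradients define $\kappa\in N$, and (6.3) holds.

(2) Localization. Let $\kappa_h$ be given by Lemma 3.1 and set $v':=v-\kappa_h$. Then $v'$ has the same jumps as $v$, and $A_h^*v'=g_h$. By (3.1) and (6.3),

$$
\sum_{K\subset B(x,6R)}\|v'\|_K^2\lesssim\Theta^2.
$$

Let $\chi$ be an $R^{-1}$-Lipschitz function with values in $[0,1]$, equal to one on $B(x,3R)$ and to zero outside $B(x,4R)$. Let $\chi_K$ be its value at the barycenter of $K$, and define $\tilde v\in V_h$ by $\tilde v|_K:=\chi_Kv'|_K$. Then $h_{\tilde v}\le\bar h$, and $j_K(\tilde v)=j_K(v)$ for every cell meeting $B$.

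On each cell $K$, we have $A_h^*\tilde v=\chi_Kg_h+A_h^*(\tilde v-\chi_Kv')$. Inverse inequalities give $\|A_h^*y\|_K\lesssim h_K^{-1}\|y\|_{\Omega_K}$ for all $y\in V_h$. For $K'\subset\Omega_K$, we have $|\chi_{K'}-\chi_K|\lesssim h_K/R$, and this difference vanishes unless both cells lie in $B(x,6R)$. Hence $\|A_h^*\tilde v\|\lesssim\Theta/R$. Applying (3.5) to $\tilde v$ gives $|\tilde v|_{\rm J}^2\lesssim\bar h\,\Theta^2/R^2$, which implies (6.1). ∎

### 6.2 Application: graded meshes

*Proof of (3.6).* Let $\lambda_0\le1/(5C_0)$, and set

$$
R(x):=\frac{\mathfrak h(x)}{4C_0\lambda_0},\qquad h_0:=4C_0\lambda_0R_0.
$$

On $B(x,C_0R(x))\cap\overline\Omega$, the function $\mathfrak h$ lies between $\frac34\mathfrak h(x)$ and $\frac54\mathfrak h(x)$. Whenever $\mathfrak h(x)\le h_0$, Lemma 6.1 therefore applies with $\bar h=\frac54\mathfrak h(x)$, and $\bar h/R(x)=5C_0\lambda_0$.

By Vitali's lemma, the set $\{\mathfrak h\le h_0\}$ is covered by balls $B_i=B(x_i,R(x_i))$, centered in this set, such that the balls $B(x_i,R(x_i)/5)$ are disjoint. The enlarged balls $B_i^*$ that meet a given cell have comparable radii, so their number is bounded in terms of $C_0$ only.

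We divide (6.1) by $\mathfrak h(x_i)$ and sum over $i$. Cells that meet no $B_i$ satisfy $\mathfrak h_K>h_0$. Thus

$$
\sum_K\frac{j_K(v)^2}{\mathfrak h_K}\le C\|A_h^*v\|^2+C\lambda_0^2\sum_K\frac{j_K(v)^2}{\mathfrak h_K}+\frac{|v|_{\rm J}^2}{h_0},
$$

where $C$ is independent of $\lambda_0$. We fix $\lambda_0$ so that $C\lambda_0^2\le\frac12$, and we bound the last term using (3.5) and $h\le1$. ∎

### 6.3 Application: absorbing boundaries

On a union $\Gamma_{\rm A}$ of boundary faces, we now replace the boundary condition in (1.1) by the Silver–Müller condition

$$
n\times E=Z\,(n\times H)\times n.
$$

Here $Z$ is constant on each face, and bounded above and away from zero. The upwind scheme treats such a face as an interior face with exterior values zero, with $\vartheta_F=\frac12$, $\alpha_F=\frac1{2Z}$ and $\beta_F=\frac Z2$.

We modify $a_h$, $A_h^*$ and $j_K$ accordingly. The form $c_h$ is still skew-symmetric, so $a_h(v,v)\simeq|v|_{\rm J}^2$ and (2.3) remain valid. For the exact solution, the face terms on $\Gamma_{\rm A}$ cancel, so $a_h(u,y)=(Au,y)$. We write $|u|_*:=\max_K|u|_{W^{k+1,\infty}(K)}$.

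**Theorem 6.2 (Absorbing boundaries).** *Let $k\ge0$, and assume that the exact solution is of class $C^1$ in time with values in the piecewise $W^{k+1,\infty}$ fields. On every shape-regular mesh,*

$$
\|(u-u_h)(t)\|_M\lesssim h^{k+1}\Big(|u_0|_*+\int_0^t\big(|u|_*+|\dot u|_*\big)\Big).
$$

*Proof.* (1) Weighted bound on the jumps. Let $\delta(x)$ and $\delta_K$ be the distances of $x$ and $K$ to $\partial\Omega$, and set

$$
\varpi_K:=\min\big(h^{-1},(1+\delta_K/h)^2\big).
$$

We claim that, for all $v\in V_h$,

$$
\sum_K\varpi_Kj_K(v)^2\lesssim\|A_h^*v\|^2+|v|_{\rm J}^2. \tag{6.4}
$$

Set $R(x):=c\,\delta(x)$ with $c:=\min(R_0,1/(4C_0))$. If $R(x)\ge h$, no cell meeting $B^*$ touches $\partial\Omega$. On such cells, $A_h^*v$ and $j_K(v)$ are unaffected by the change of boundary condition. So (6.1) holds with $\bar h=h$.

The cells meeting $B$ satisfy $\varpi_Kh\le1$ and $\varpi_Kh^2/R(x)^2\lesssim1$. We cover $\{R\ge h\}$ as in Section 6.2 and sum. The remaining cells have $\varpi_K\lesssim1$, and (6.4) follows.

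(2) Projection. Define $\tilde\pi_hu\in V_h$ by

$$
(\tilde\pi_hu-u,y)+a_h(\tilde\pi_hu-u,y)=0\qquad\forall y\in V_h.
$$

Set $\zeta:=\tilde\pi_hu-\Pi u$, and let $v\in V_h$ solve $v+A_h^*v=\zeta$. Testing this equation with $v$ gives $\|v\|+|v|_{\rm J}\lesssim\|\zeta\|$, and hence $\|A_h^*v\|\lesssim\|\zeta\|$. By (2.3) and (6.4),

$$
\|\zeta\|^2=a_h(u-\Pi u,v)\lesssim h^{k+1/2}|u|_*\Big(\sum_K\frac{|K|}{\varpi_K}\Big)^{1/2}\|\zeta\|.
$$

Since $|\{\delta<t\}|\lesssim t$ for all $t>0$,

$$
\sum_K\frac{|K|}{\varpi_K}\lesssim h+\int_\Omega(1+\delta/h)^{-2}\lesssim h.
$$

Therefore $\|u-\tilde\pi_hu\|\lesssim h^{k+1}|u|_*$, and the same bound holds for $\dot u$.

(3) Evolution. The fields $\xi:=u_h-\tilde\pi_hu$ and $\eta:=u-\tilde\pi_hu$ satisfy

$$
(M\dot\xi,y)+a_h(\xi,y)=(M\dot\eta-\eta,y)\qquad\forall y\in V_h.
$$

We take $y=\xi$ and conclude as in Theorem 4.1. ∎
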